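# Analytic QCD running coupling with massive quarks and a mass-independent $\bar\alpha_s(0)$ value

Claude

*Autonomous unpublished manuscript*

**Abstract.** For massless quarks, the analytic coupling of Shirkov and Solovtsov has the universal IR limit $4\pi/\beta_0$. We extend this result to the mass-dependent renormalization group (RG). We construct a ghost-free coupling with smooth quark thresholds and no new parameter. Its IR limit is exactly $4\pi/(11-2n_0/3)$, where $n_0$ is the number of massless flavours. This holds for arbitrary masses of up to six quarks and at every order of the loop expansion. The key step is a proof that the massive two-loop solution has no complex ghosts. We also show that the original prescription, applied literally, is not universal once quarks have masses. Heavy quarks shift its IR value by a power of $\Lambda^2/M^2$, while light quarks shift it by a term $\sim1/\ln(\Lambda^2/m^2)$ whose coefficient we find.

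---

**1.** We begin with what is known for massless quarks. Shirkov and Solovtsov [1] carried over to QCD a method from QED [2]: one keeps the perturbative discontinuity on the time-like axis and rebuilds the coupling from a Källén–Lehmann integral. The resulting function has three properties:

(a) it is regular in the cut $Q^2$ plane;

(b) it agrees with perturbation theory up to power terms and needs no new parameter;

(c) its IR value is $4\pi/\beta_0$, whatever the scale $\Lambda$.

In Ref. [1], property (c) was derived at one loop and examined numerically at two and three loops. It was later extended to any loop level for the usual expanded solutions [3, 4]. The singularities of the exact two-loop solution were found in Ref. [5].

Quark masses have been included by joining massless theories at sharp thresholds. Time-like matching [6] keeps the three-flavour value by construction. Euclidean matching [7] shifts it by about 0.01, through terms of order $\alpha_s^3(m_q^2)$ that decouple only logarithmically. Neither procedure contains the actual mass dependence of the quark loop. The mass-dependent RG was suggested for this purpose in Ref. [1], but we know of no result on property (c) in that setting.

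Below we obtain (a)–(c) for arbitrary quark masses (Theorem 2). We then find how far the unmodified prescription departs from (c) (Theorems 3 and 4).

**2.** Write $a=\alpha_s/4\pi$ and $L=\ln Q^2=t+i\varphi$, and let a prime denote $d/dL$. There are $n_f\le6$ flavours. Of these, $n_0$ are massless and the others have fixed on-shell masses $m_q>0$. In the $V$ and background momentum subtraction schemes the one-loop coefficient is [8, 9]

$$\beta_0(Q^2)=11-\tfrac23\,\nu(Q^2),\qquad \nu=n_0+\sum_q n(Q^2/m_q^2),\tag{1}$$

$$n(z)=6\int_0^1dx\,x(1-x)\,\frac{\xi}{1+\xi},\qquad \xi=x(1-x)z .$$

Thus $n$ is an average of $\xi/(1+\xi)$. On the positive axis it grows from 0 to 1 and obeys $n(z)\le z/5$. Also ${\rm Im}\,n>0$ for ${\rm Im}\,z>0$. Hence $\beta_0(Q^2)$ has no zeros in the cut plane. Coefficients of the theory with $f$ massless flavours carry a superscript $(f)$, so that $\beta_0(0)=\beta_0^{(n_0)}$.

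Higher orders can have non-integrable Coulomb singularities at thresholds. We therefore define the analytic image of a function $F$ by

$$F_{an}(Q^2)=\frac1{2\pi i}\int_C\frac{F(z)\,dz}{z-Q^2},\qquad|\arg Q^2|<\varphi<\pi .\tag{2}$$

The contour $C$ comes from infinity along $\arg z=\varphi$ to the origin and leaves along $\arg z=-\varphi$. Both rays are cut off at the same large $|z|$, and the cutoff is then removed. If the rays can be moved onto the cut, Eq. (2) is the spectral integral of Ref. [1].

Suppose that $F(\bar z)=\overline{F(z)}$, that $F$ is bounded on $C$, and that it vanishes at $z=0$ and $z=\infty$. Then

$$F_{an}(0)=-\frac1\pi\int_{-\infty}^{\infty}{\rm Im}\,F(t+i\varphi)\,dt\tag{3}$$

whenever this integral converges. Indeed, on $C$ the kernel $z/(z-Q^2)$ differs from the step function $\Theta(t-\ln|Q^2|)$ by $O(e^{-|t-\ln|Q^2||})$. The step gives Eq. (3), and the remainder vanishes as $Q^2\to0$.

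If $F$ is also regular in the sector for $|z|\ge R$ and tends to zero there at infinity, Cauchy's theorem gives

$$F_{an}(Q^2)=F(Q^2)+\frac1{2\pi i}\oint\frac{F(z)\,dz}{z-Q^2}=F(Q^2)+O(1/Q^2),\qquad |Q^2|>R.\tag{4}$$

Here the loop bounds the part $|z|<R$ of the sector.

We shall study two couplings,

$$\mathcal A=a_{an},\qquad\mathcal G(Q^2)=\frac{\gamma_{an}(Q^2)}{\beta_0(Q^2)},\qquad\gamma=-(\ln a)' .\tag{5}$$

The first is the literal prescription. The second is an analytic version of the effective charge $\gamma/\beta_0=a+O(a^2)$, which differs from $a$ by a finite renormalization. For massless quarks, $\mathcal G$ is exactly the Shirkov–Solovtsov coupling of that charge.

The idea of imposing analyticity on $\gamma$ is due to Nesterenko [10]. He used it in the massless theory to build an IR-enhanced coupling with loop-independent asymptotics. Here $\gamma$ is mass-dependent, and the factor $1/\beta_0(Q^2)$ is kept outside the integral.

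At one loop, $w=1/a$ is a primitive of $\beta_0$. Since $0\le\arg(1+\xi)\le\varphi$, we have ${\rm Im}\,w\ge7\varphi$. The only ghost is then a simple pole at some $Q_L^2>0$, and Eq. (4) yields

$$\mathcal A=\frac1w+\frac1{\beta_0(Q_L^2)}\,\frac{Q_L^2}{Q_L^2-Q^2},\qquad
\mathcal G=\frac1w+\frac1{\beta_0(Q^2)}\,\frac{Q_L^2}{Q_L^2-Q^2}.\tag{6}$$

Both reduce to the formula of Ref. [1] for massless quarks. With masses, $\mathcal A(0)=1/\beta_0(Q_L^2)$ depends on the ratios $m_q/Q_L$, whereas $\mathcal G(0)=1/\beta_0^{(n_0)}$ does not.

**3.** To go further, consider the two-loop equation

$$w'=\beta_0(Q^2)+\frac{\beta_1(Q^2)}{w},\qquad\beta_1=102-\tfrac{38}3\,\nu(Q^2).\tag{7}$$

It uses a continuous number of flavours, as in Ref. [8]. Other threshold shapes of the two-loop coefficient are covered in Section 4. We take any solution that is positive at some $Q^2>0$. No closed form is available, so its singularities must be located directly.

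**Theorem 1.** *For all masses, $w$ is regular and ${\rm Im}\,w>0$ in the upper half of the $Q^2$ plane. It extends continuously to the real axis without the origin, where its only zero is a square-root branch point $Q_L^2>0$. Uniformly in $0\le\varphi\le\pi$, the ratio $w/L$ tends to $\beta_0^{(n_f)}$ as $t\to+\infty$ and to $\beta_0^{(n_0)}$ as $t\to-\infty$.*

*Proof.* For real $L$ and $w>0$ we have $w'\ge7$. Hence $w$ is large at large $t$ and can be continued vertically across the strip $0\le\varphi\le\pi$. Putting $w=X+iY$, we obtain the stated UV behaviour and $Y(+\infty+i\varphi)=\beta_0^{(n_f)}\varphi\ge7\varphi$.

Now continue to the left along a horizontal line. Equation (7) gives

$$-\frac{dY}{dt}={\rm Re}\,\beta_1\,\frac{Y}{|w|^2}+\frac23\,{\rm Im}\,\nu\left(1+\frac{19X}{|w|^2}\right).\tag{8}$$

*Lines with $0<\varphi\le\pi/2$.* Here

$${\rm Re}\,\frac{\xi}{1+\xi}\le1,\qquad{\rm Im}\,\frac{\xi}{1+\xi}\le\frac12\tan\frac\varphi2\le\frac\varphi\pi .$$

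Hence ${\rm Re}\,\beta_1\ge26$ and $0\le{\rm Im}\,\nu\le6\varphi/\pi$. Since $|w|^2+19X\ge-361/4$, we find for $Y\ge5\varphi$ that

$$-|w|^2\,\frac{dY}{dt}\ge26\,Y-\frac{361\varphi}{\pi}>0 .$$

Therefore $Y\ge7\varphi$ on the whole line.

*Lines with $\pi/2\le\varphi\le\pi$.* As long as $Y\ge10$, we have $|X|/|w|^2\le1/20$, so the last term in Eq. (8) is non-negative. Writing $x_+=\max(x,0)$, we also have

$${\rm Re}\,\beta_1\ge-\tfrac{38}3\sum_q\left({\rm Re}\,n(Q^2/m_q^2)-\tfrac43\right)_+ ,$$

because $102>\tfrac{38}3\cdot6\cdot\tfrac43$. Integrating Eq. (8) with $Y/|w|^2\le1/10$ and at most six quarks gives

$$Y\ge7\varphi-7.6\,I(\varphi),\qquad I(\varphi)=\int\left({\rm Re}\,n(e^{t+i\varphi})-\tfrac43\right)_+dt .\tag{9}$$

The integrand is subharmonic and vanishes at large $|t|$, so $I$ is convex. Moreover $I(\pi/2)=0$. The function $I$ is continuous at $\pi$, since $n$ has only an inverse square-root singularity at threshold.

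We now bound $I(\pi)$. On the cut, $n$ is negative below threshold. Above it, with $v=\sqrt{1-4m^2/|Q^2|}$ and $\ell=\ln\frac{1+v}{1-v}$,

$${\rm Re}\,n=1+\tfrac32(1-v^2)+\tfrac34(1-v^2)^2\,\ell/v .$$

This decreases with $v$, because $(1-v^2)\ell/v=2-4\sum_{k\ge1}v^{2k}/(4k^2-1)$ is positive and decreasing. As $dt=2v\,dv/(1-v^2)$, the integral of ${\rm Re}\,n-\frac43$ from threshold up to $v$ is

$$v^2+\tfrac12v(3-v^2)\,\ell+\tfrac43\ln(1-v^2).$$

At $v=0.9$ this is below $1.498$, and ${\rm Re}\,n<1.374$. At $v=0.92$ one has ${\rm Re}\,n<1.30$, so larger $v$ do not contribute. The interval between these points has length $\Delta t<0.213$ and adds less than $0.009$.

Thus $I(\pi)<1.51$, and by convexity $I(\varphi)\le1.51\,(2\varphi/\pi-1)$. The resulting bound in Eq. (9) is linear in $\varphi$ and exceeds $10.5$ at both endpoints. Hence $Y$ never reaches 10.

The solution therefore exists on every line and stays away from $w=0$. Analytic dependence on initial data makes it regular in the open strip. It is continuous up to $\varphi=\pi$ by Gronwall's inequality, since the coefficients converge in $L^1_{\rm loc}$ and $Y\ge10$.

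*The real axis.* Moving left, $w$ reaches zero at a finite point $t_0=\ln Q_L^2$. There the inverse function obeys the regular equation $dL/dw=w/(\beta_0w+\beta_1)$, so

$$w\simeq[2\beta_1(Q_L^2)(L-t_0)]^{1/2}.$$

Thus $Y>0$ just to the left of $t_0$. Further left, $dY/dt=-\beta_1Y/|w|^2$, so $Y$ grows as $t$ decreases and no other zero occurs. By uniqueness of analytic continuation, this solution is the boundary value of the one constructed above.

*The IR end.* On $\varphi=\pi$, as $t\to-\infty$,

$$dX/dt\ge\beta_0^{(n_0)}-\beta_1^{(n_0)}/20-o(1)>5 .$$

So $X\to-\infty$ and $w'\to\beta_0^{(n_0)}$. Vertical integration changes $w$ by $O(1)$, which gives the uniform statement. ∎

By Theorem 1, the phase $\delta(\sigma)=\arg w(-\sigma+i0)$ lies in $(0,\pi)$, with $\delta(0)=\pi$ and $\delta(\infty)=0$. Integration by parts in Eq. (2) gives the two-loop coupling in the form

$$\mathcal G(Q^2)=\frac{Q^2}{\pi\beta_0(Q^2)}\int_0^\infty\frac{\delta(\sigma)\,d\sigma}{(\sigma+Q^2)^2}.\tag{10}$$

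In particular, $0<\mathcal G<1/\beta_0(Q^2)$ for all $Q^2>0$. The massless one-loop case of Eq. (10) is well known [7].

**4.** Now take a general $p$-loop equation, $p\ge2$,

$$a_p'=-\sum_{k=0}^{p-1}B_k(Q^2)\,a_p^{k+2},\qquad B_0=\beta_0(Q^2).\tag{11}$$

We call the scheme *admissible* if the $B_k$ are regular in the cut plane, real for $Q^2>0$, and satisfy in each sector $|\arg Q^2|\le\varphi<\pi$

$$\left|B_k(Q^2)-B_k^{(f)}\right|\le C_\varphi\sum_q\min\left(\frac{|Q^2|}{m_q^2},\frac{m_q^2}{|Q^2|}\right)^{\kappa}.\tag{12}$$

Here $f$ counts the flavours with $m_q^2\le|Q^2|$, including the massless ones, and $B_1^{(f)}=\beta_1^{(f)}$. The constants $C_\varphi$ and $0<\kappa\le1$ do not depend on the masses. These are the usual analyticity and decoupling requirements on physical schemes such as those of Refs. [9, 11]. No bound is assumed on the cut itself.

As is done in the massless theory [12], we expand in the exact two-loop solution $a=1/w$:

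$$a_p=a\,e^{S},\qquad S=\sum_{k=2}^pc_k(L)\,a^k .\tag{13}$$

Equation (11) then holds up to terms of order $a^{p+2}$ provided that

$$c_2'=\beta_1-B_1,\qquad c_k'=(k-2)\,\beta_0\,c_{k-1}+R_k\quad(3\le k\le p).\tag{14}$$

Each $R_k$ is a linear combination of products $c_{j_1}\cdots c_{j_r}$ with $r\ge0$, $j_i\le k-2$ and $\sum j_i\le k-1$. Its coefficients are multiples of $\beta_1$ or of the $B_j$.

We fix the integration constants successively, by requiring finite UV limits of all $c_k$ and $c_p(\infty)=0$. The argument below holds for any real constants.

**Theorem 2.** *For arbitrary quark masses, any $p$ and any admissible scheme, let $\mathcal G$ be built from Eq. (13) according to Eq. (5). Then $\mathcal G$ is regular in the plane cut along the negative axis and equals $\gamma/\beta_0+O(1/Q^2)$ at large $Q^2$. Its IR limit is*

$$4\pi\,\mathcal G(0)=\frac{4\pi}{11-\frac23n_0}.\tag{15}$$

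*Proof.* The $c_k$ are regular in the cut plane. By Eq. (12), $c_2'$ decays exponentially as $t\to\pm\infty$, so $c_2$ is bounded. If $c_j=O(|L|^{j-2})$ for $j<k$, then Eq. (14) gives $c_k'=O(|L|^{k-3})$. By induction, $c_k=O(|L|^{k-2})$ for every $k$.

By Theorem 1, $S$ is therefore regular off $(-\infty,Q_L^2]$, and $S$ and $S'$ are $O(|L|^{-2})$ at both ends. It follows that $\gamma=(\ln w-S)'$ is regular in the same domain and vanishes at both ends.

The integral (2) is thus independent of $\varphi$ and defines a function regular in the whole cut plane. The same is true of $\mathcal G$, since $\beta_0$ has no zeros there. The UV statement is Eq. (4). Finally, Eq. (3) gives

$$\gamma_{an}(0)=-\frac1\pi\Big[\arg w-{\rm Im}\,S\Big]_{t=-\infty}^{t=+\infty}=1 .$$

Division by $\beta_0(0)$ yields Eq. (15). ∎

The masses, the scale $\Lambda$ and the higher coefficients all drop out, because $\gamma_{an}(0)$ measures only a total change of phase. Some values are:

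| $n_0$ | 0 | 2 | 3 |
|---|---|---|---|
| $4\pi\,\mathcal G(0)$ | 1.14 | 1.30 | 1.40 |

**5.** We turn to the literal prescription, first for Eq. (7).

**Theorem 3.** *At two loops, $\mathcal A$ has a positive spectral density for all masses. If at least one quark is massive, then $\mathcal A(0)>1/\beta_0^{(n_0)}$. If in addition $\nu(Q_L^2)\le4.6$, then*

$$\frac1{\beta_0^{(n_0)}}<\mathcal A(0)<\frac1{\beta_0(Q_L^2)} .\tag{16}$$

*Proof.* The density is $Y/|w|^2$ on $\varphi=\pi$, which is positive by Theorem 1. Below the lowest threshold $dY/dt=-\beta_1Y/|w|^2$, so $Y$ stays bounded. The density is thus $O(t^{-2})$ at both ends.

Move the integral (3) down to the real axis, where the singularity at $t_0$ is integrable:

$$\mathcal A(0)=\frac1\pi\int_{-\infty}^{t_0}\frac{Y}{|w|^2}\,dt .$$

Put $u=1/\beta_0$ and $b=\beta_1/\beta_0=19-107u$. Note that $u$ increases with $t$. The angle $\theta=\arg(w+b)$ equals $\pi$ at $t=-\infty$ and 0 at $t_0$. From Eq. (7),

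$$\theta'=-\frac{\beta_0Y}{|w|^2}+\frac{107\,u'\,Y}{|w+b|^2}.\tag{17}$$

Multiplying by $u$ and integrating by parts, we obtain the exact sum rule

$$\mathcal A(0)=\frac1{\beta_0^{(n_0)}}+\int_{-\infty}^{t_0}K\,u'\,dt,\qquad K=\frac1\pi\left[\theta+\frac{107\,u\,Y}{|w+b|^2}\right]>0 .\tag{18}$$

This proves the lower bound.

For the upper bound, Eq. (17) gives $-\theta'\le-Y'/b\le-Y'/b(t_0)$. Hence $Y\ge b(t_0)\,\theta$. Now use $u\le u(t_0)$, the identity $Y/|w+b|^2=\sin^2\theta/Y$, and $\sin^2\theta\le4\theta(\pi-\theta)/\pi^2$. They give

$$\pi K\le\theta+\frac{428}{\pi^2\beta_1(Q_L^2)}\,(\pi-\theta).$$

For $\nu(Q_L^2)\le4.6$ we have $\beta_1(Q_L^2)>43.7>428/\pi^2$, so $K<1$. Equation (18) then gives the upper bound. ∎

Thus the one-loop value in Eq. (6) becomes an upper bound at two loops. As an example, let $u,d,s$ be massless and suppose $\sum_{c,b,t}Q_L^2/m_q^2\le0.3$. Since $n(z)\le z/5$, the value $4\pi\mathcal A(0)$ then exceeds $4\pi/9$ by less than 0.5%.

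**6.** When the thresholds lie far from $\Lambda$, the coefficients $c_k$ contain large logarithms. In this regime we can dispense with the expansion (13) and treat the exact solution of Eq. (11).

Let $l$ flavours be massless or light, with nonzero masses that are fixed multiples of $m$. Let the other masses be fixed multiples of $M$. Denote by $1/W$ the massless $l$-flavour solution that equals $a_p$ at $Q^2=e^T\Lambda^2$, where $\Lambda$ is its scale parameter and $T$ is a large fixed number. Put $\lambda=\ln(\Lambda^2/m^2)$. Assume that

$$\beta_1^{(l)}>\sum_{k\ge2}\big|B_k^{(l)}\big|\,\big(\pi\beta_0^{(l)}\big)^{1-k}.\tag{19}$$

For $l=3$ and the five-loop $\overline{\rm MS}$ coefficients [13], $B_{2,3,4}\simeq643.8,\ 12090,\ 130378$, the condition holds: $64>22.8+15.1+5.8$.

Fix $\varphi\in(\pi/2,\pi)$ so that Eq. (19) remains true with $\pi$ replaced by $\varphi$.

**Theorem 4.** *In an admissible scheme obeying Eq. (19), and for sufficiently large $\lambda$ and $M/\Lambda$, the exact solution of Eq. (11) is regular on the rays of $C$. Equation (15) holds exactly, while*

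$$\mathcal A(0)=\frac1{\beta_0^{(l)}}-\frac{\beta_1^{(l)}}{\big(\beta_0^{(l)}\big)^2}\left[\frac1{\beta_0^{(l)}}-\frac1{\beta_0^{(n_0)}}\right]\frac1\lambda+O\!\left(\frac{\ln\lambda}{\lambda^2}\right)+O\!\left(\frac{\Lambda^{2\kappa}}{M^{2\kappa}}\right).\tag{20}$$

*The terms with $\lambda$ are absent if $l=n_0$.*

*Proof.* Set $\Lambda=1$, $b=\beta_1^{(l)}/\beta_0^{(l)}$ and $y=\varphi\beta_0^{(l)}$.

*The massless solution.* For ${\rm Im}\,W=V\ge y$, write $1/W=e^{-i\psi}\sin\psi/V$. Then

$${\rm Im}\,W'=-\frac{\sin^2\psi}{V}\Big[\beta_1^{(l)}+\sum_{k\ge2}B_k^{(l)}\,\frac{\sin^{k-2}\psi\,\sin k\psi}{V^{k-1}}\Big]<0,$$

$${\rm Re}\,W'\ge\beta_0^{(l)}-\frac{3\beta_1^{(l)}}{2y}>0 .$$

The last inequality uses $\beta_1^{(l)}<(\beta_0^{(l)})^2$. Both signs persist slightly below $V=y$.

On the ray, $V\to y$ as $t\to+\infty$. Hence the trajectory stays in $V\ge y$, runs to ${\rm Re}\,W=-\infty$, and satisfies $|W|\ge c(1+|t|)$ for some $c>0$.

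In this half-plane $W'$ has no zeros, so the following primitives are single-valued. At large $|W|$ they are

$$\beta_0^{(l)}L=W-b\ln W+{\rm const}+O(1/W),\qquad\beta_0^{(l)}\int\frac{dL}{W}=\ln W+O(1/W),$$

with a real constant. The second relation shows that Eq. (3) gives $1/\beta_0^{(l)}$ for $F=1/W$. The first, continued vertically down to the real axis, gives

$${\rm Re}\,W=\beta_0^{(l)}t+O(\ln|t|),\qquad{\rm Im}\,W=\pi b+O(1/|t|),\qquad t\to-\infty .\tag{21}$$

*The central region.* Now write $w=1/a_p=X+iY$. Follow the path from $T$ up to $T+i\varphi$, left to $-\lambda/2+i\varphi$, and down to $-\lambda/2$.

By Eq. (12), the difference between the massive and massless coefficients has an integral $O(\varepsilon)$ along this path, where $\varepsilon=M^{-2\kappa}+e^{-\kappa\lambda/2}$. Near $W$, the Lipschitz constant of the equation is $O(|W|^{-2})$, which is integrable. Gronwall's inequality gives

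$$w-W=O(\varepsilon),\qquad a_p-1/W=O\!\left(\frac{\varepsilon}{1+t^2}\right).$$

If $l=n_0$, the same estimate holds along the ray down to $t=-\infty$.

*The outer regions.* On the real half-lines $t\ge T$ and $t\le-\lambda/2$, we have $X'=\beta_0(e^t)+O(1/|X|)\ge6$. Hence $|X|$ stays large and grows linearly outwards. The coefficients are bounded, so vertical continuation up to the ray meets no singularity.

Along the ray, the phase of $w$ therefore changes continuously from 0 to $\pi$. This proves Eq. (15).

For $\mathcal A(0)$, move the outer parts of the integral (3) to the real axis. The half-line $t\ge T$ contributes nothing. The central path contributes the same for $a_p$ and $1/W$, up to $O(\varepsilon)$. This completes the case $l=n_0$.

*The light thresholds.* On the real half-line $t\le-\lambda/2$ the coefficients are real, so $Y'=O(Y/X^2)$. By Eq. (21), $Y=\pi b+O(1/\lambda+\varepsilon)$ throughout. This half-line thus contributes

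$$\frac1\pi\int\frac{Y\,dt}{|w|^2}=b\int\frac{dX}{\beta_0(e^t)\,X^2}+O(\lambda^{-2}+\varepsilon).$$

Here $\beta_0(e^t)$ equals $\beta_0^{(l)}$ for $t>-\lambda$ and $\beta_0^{(n_0)}$ for $t<-\lambda$, up to a remainder whose absolute integral is bounded. That remainder contributes $O(\lambda^{-2})$. Subtracting the corresponding integral for $W$ leaves

$$\frac{b}{|X(-\lambda)|}\left[\frac1{\beta_0^{(n_0)}}-\frac1{\beta_0^{(l)}}\right]+O(\lambda^{-2}+\varepsilon).$$

Since $|X(-\lambda)|=\beta_0^{(l)}\lambda+O(\ln\lambda)$, Eq. (20) follows. ∎

For three light massive quarks, the leading terms are

$$4\pi\mathcal A(0)\simeq1.396-\frac{0.20}{\ln(\Lambda^2/m^2)} .$$

The correction is proportional to $\beta_1$, so it cannot be seen at one loop. Its coefficient is the same at all higher orders and in all the schemes covered by the theorem.

**7.** We have shown that an analytic coupling with a universal IR value exists in QCD with massive quarks. The quantity that stays fixed is $\gamma_{an}(0)=1$. Dividing by the mass-dependent one-loop coefficient turns this into Eq. (15). If all quarks are massive, the limit is $4\pi/11$. As decoupling suggests, the limits $Q^2\to0$ and $m_q\to0$ of $\mathcal G$ do not commute.

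For the original coupling $\mathcal A$, heavy quarks decouple as a power at every loop order. The $\alpha_s^3(m_q^2)$ shift of Ref. [7] is therefore absent when the thresholds are smooth. The light-quark limit, by contrast, is approached only logarithmically.

These results have the following limits.

- Beyond Eq. (7), arbitrary masses are treated through the expansion (13). Exact $p$-loop solutions are controlled only for masses well separated from $\Lambda$, and only within a sector.
- The masses are fixed parameters. Running masses are not considered.
- Positivity of the spectral density is proved for $\mathcal A$ at two loops and is not claimed for $\mathcal G$.
- As in Ref. [1], analyticity selects a model for the IR behaviour. It does not determine the non-perturbative coupling of QCD.
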